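\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of sharp moderate deviations]{A Short Proof of Sharp Moderate Deviations for Random Elliptic PDEs with Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu, Lu and Zhou found the exact moderate deviation asymptotics of a differentiable functional of a small Gaussian field, and applied them to elliptic equations with lognormal coefficients. We give a short proof of their theorem. It needs no change of measure, and the only Gaussian tail estimate it imports is Fernique's theorem. It also gives a rate of convergence and removes the H\"older conditions on the covariance function.
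\end{abstract}

\maketitle

\section{Introduction}

The stiffness of a material and the permeability of an aquifer are never known exactly. Even when the uncertainty is small, one needs to know how likely it is to push the response of the system past a tolerance. A standard model is the Dirichlet problem
\begin{equation}\label{eq:pde}
-\nabla\cdot(a\nabla u)=f \ \text{ in } U,\qquad u=0\ \text{ on }\partial U,
\end{equation}
with $a=a_0e^{-\sigma\xi}$, where $\xi$ is a Gaussian random field and $\sigma>0$ is the noise level. Let $u_0$ be the solution without noise. The deviation $\HH(u)-\HH(u_0)$ of an observed quantity is then a nonlinear functional $\G(\sigma\xi)$, and the failure probability is $\PP\{\G(\sigma\xi)>b\}$.

\cite{LLLZ} determined this probability up to a factor $1+o(1)$ when $b=\kappa\sigma^\alpha$, $0<\alpha<1$, and $\sigma\to0$. They locate the most likely failure point by two nested contraction mappings, change the measure to center the field there, and compare the failure event with a half-space. To control the error, they condition on the coordinate $Z$ normal to that half-space. They then bound the H\"older norm of each conditioned field by the Borell--TIS inequality and an induction on the number of derivatives.

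In this paper we condition the other way round. We freeze the part $\eta$ of the field that is independent of $Z$. The failure event and the half-space can then disagree only when $Z$ falls in an interval of length $O(\sigma\|\eta\|^2)$, or when $\sigma\xi$ is not small. The first probability is a one-dimensional normal integral, and one exponential moment of $\|\xi\|^2$ controls both. We also construct the most likely point with a single contraction, by fixing the Lagrange multiplier first and adjusting it afterwards.

The ingredients have a long history. Replacing a failure set by its tangent half-space at the most likely point is the first-order reliability method of \cite{HL}. For curvature corrections see \cite{Breitung} and \cite{TVS}, and for error bounds in high but finite dimension see \cite{KK}. Splitting the noise into its component along the minimizer and an independent remainder is a standard device in the Laplace method for Gaussian measures; see \cite{Azencott}, \cite{PF} and \cite{FGP}. The last of these proves precise moderate deviations for stochastic volatility models. Bounding a linearization error by the probability of a random interval is the starting point of \cite{CS}, and a related strip estimate appears in \cite{WKT}. From \cite{LLLZ} we keep the first-order equation for the minimizer, the idea of solving it by contraction, the Taylor comparison with the half-space, and the adjoint formula for the PDE. Our contribution is the short argument that combines these ideas. No result of these papers is used in it.

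Section~\ref{sec:main} states the assumptions and results, and Section~\ref{sec:proof} proves them. Three standard estimates are verified in Appendix~\ref{sec:app}.

\section{Main results}\label{sec:main}

\subsection{The problem setup}

Let $U\subset\Real^d$ be a domain of finite volume $|U|$. Fix an integer $k\ge0$ and $0\le\beta<1$, and let $\X=C^{k,\beta}(\bar U)$ be the Banach space with norm
\[
\|w\|=\sum_{j=0}^k\max_{|\gamma|=j}\sup_{\bar U}|D^\gamma w|
+\max_{|\gamma|=k}\sup_{x\ne y}\frac{|D^\gamma w(x)-D^\gamma w(y)|}{|x-y|^\beta}.
\]
Write $\ip{u}{v}=\int_U uv\,dx$, so that $|\ip{u}{v}|\le|U|\,\|u\|\,\|v\|$. Let $\xi$ be a centered Gaussian field on $\bar U$ with covariance function $C$, and put
\[
\C w=\int_U C(\cdot,y)w(y)\,dy,\qquad \K(w)=\ip{w}{\C w}.
\]
Let $\G:\X\to\Real$ be a functional with $\G(0)=0$ such that each $\G(\sigma\xi)$ is measurable.

\begin{assumption}\
\begin{itemize}
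\item[A1.] There are $\delta_G,\kappa_G>0$ and a $\kappa_G$-Lipschitz map $\G':\{w\in\X:\|w\|\le\delta_G\}\to\X$ such that $\frac{d}{dt}\G(w+tv)|_{t=0}=\ip{\G'[w]}{v}$ for all $\|w\|\le\delta_G$ and $v\in\X$.
\item[A2.] The function $g=\G'[0]$ is not identically zero.
\item[A3.] Almost surely $\xi\in\X$, and $C$ is positive definite, that is, $\K(w)>0$ for $0\ne w\in\X$.
\end{itemize}
\end{assumption}

These are the assumptions of \cite{LLLZ}, without the normalization $C(x,x)=1$ and without the H\"older bounds on the covariances of $\xi$ and its derivatives.

\subsection{Asymptotic results}

Let $\varphi$ be the standard normal density and $\bar\Phi(r)=\int_r^\infty\varphi$. Part (i) below is Theorem~1 of \cite{LLLZ}, with a rate in place of $o(1)$. Part (ii) is the uniform estimate from which we deduce it.

\begin{theorem}\label{thm:main}
Suppose that A1--A3 hold.
\begin{itemize}
\item[(i)] Fix $0<\alpha<1$ and $\kappa,\varepsilon>0$. Let $b=\kappa\sigma^\alpha$ and $\mathcal B=\{v\in\X:\|v\|\le\sigma^{\alpha-1-\varepsilon}\}$. For small $\sigma$ the minimum
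\[
K^*_\sigma=\min\{\K(v):v\in\mathcal B,\ \G(\sigma\C v)=b\}
\]
is attained at a unique point. With $c_1=\kappa^{-1}\{\K(g)/(2\pi)\}^{1/2}$, as $\sigma\to0$,
\[
\PP\{\G(\sigma\xi)>b\}=\bigl(c_1+O(\sigma^\alpha+\sigma^{2-2\alpha})\bigr)\,\sigma^{1-\alpha}\exp\bigl(-\tfrac12K^*_\sigma\bigr).
\]
\item[(ii)] There are $b_0,c>0$ such that, for all $0<b\le b_0$ and all $\sigma>0$,
\[
\bigl|\PP\{\G(\sigma\xi)>b\}-\bar\Phi(r)\bigr|\le c\,\sigma\varphi(r),
\]
where $r=\sigma^{-1}\min\{\K(v)^{1/2}:v\in\X,\ \G(\C v)=b\}$.
\end{itemize}
\end{theorem}

The application to \eqref{eq:pde} is also due to \cite{LLLZ}. We include a brief proof, although Theorem~\ref{thm:main} does not depend on it. Let $u_v$ solve \eqref{eq:pde} with coefficient $a_v=a_0e^{-v}$.

\begin{theorem}\label{thm:pde}
Let $0<\beta<1$, let $U$ be a bounded $C^{2,\beta}$ domain, let $a_0\in C^{1,\beta}(\bar U)$ be strictly positive, and let $f\in C^{0,\beta}(\bar U)$. Suppose that, on a $C^{2,\beta}$-neighborhood of $u_0$, the functional $\HH$ has directional derivatives $\ip{\HH'[u]}{\cdot\,}$, where $\HH'$ is Lipschitz from $C^{2,\beta}(\bar U)$ to $C^{0,\beta}(\bar U)$. Let $p_0$ solve \eqref{eq:pde} with coefficient $a_0$ and right-hand side $\HH'[u_0]$.

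Then $\G(v)=\HH(u_v)-\HH(u_0)$ satisfies A1 with $k=1$ and $g=a_0\nabla p_0\cdot\nabla u_0$. Hence Theorem~\ref{thm:main} applies whenever $\nabla p_0\cdot\nabla u_0\not\equiv0$ and A3 holds with $k=1$.
\end{theorem}

\subsection{The minimizer}

After rescaling by $\sigma$, the minimization problem depends only on $b$. Its solution is as follows.

\begin{proposition}\label{prop:min}
Under A1--A3, for every sufficiently small $b>0$ there are $\lambda>0$ and $w\in\X$ with
\begin{equation}\label{eq:kkt}
w=\lambda\G'[\C w],\qquad \G(\C w)=b,
\end{equation}
and
\begin{equation}\label{eq:size}
\lambda=\frac{b}{\K(g)}+O(b^2),\qquad \|w-\lambda g\|=O(b^2).
\end{equation}
This $w$ is the unique minimizer of $\K$ on $\{v\in\X:\G(\C v)=b\}$.
\end{proposition}

\section{Technical proofs}\label{sec:proof}

We use Fernique's theorem, the Cauchy--Schwarz inequality and Taylor's formula in the following forms. They are checked in Appendix~\ref{sec:app}.

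\begin{lemma}\label{lem:basic}
Under A1 and A3, the operator $\C$ is bounded on $\X$, and there are $\theta,m,M>0$ such that
\begin{gather}
\E e^{\theta\|\xi\|^2}<\infty,\label{eq:fernique}\\
\|\C w\|\le m\,\K(w)^{1/2}\qquad(w\in\X),\label{eq:cs}\\
|\G(v)-\G(u)-\ip{\G'[u]}{v-u}|\le M\|v-u\|^2\qquad(\|u\|,\|v\|\le\delta_G).\label{eq:taylor}
\end{gather}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with (ii). Throughout, $b$ is small, and constants depend on neither $b$ nor $\sigma$. Take $w$ and $\lambda$ from Proposition~\ref{prop:min} and put $\rho=\K(w)^{1/2}$, so that $r=\rho/\sigma$. By \eqref{eq:size},
\begin{equation}\label{eq:rho}
\rho=b\,\K(g)^{-1/2}(1+O(b)),
\end{equation}
and the ratios $\lambda/\rho$ and $\|w\|/\rho$ are bounded. Decompose
\[
\xi=Z\psi+\eta,\qquad Z=\ip{w}{\xi}/\rho,\qquad \psi=\C w/\rho.
\]
Then $Z$ is standard normal. It is independent of $\eta$, because they are jointly Gaussian and $\E[Z\xi(x)]=\psi(x)$ for all $x$. We have $\|\psi\|\le m$ by \eqref{eq:cs}, and $|Z|\le|U|\,\|w\|\,\|\xi\|/\rho$. Hence $\|\eta\|\le c_0\|\xi\|$ for a constant $c_0$.

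\medskip\noindent\emph{Step 1: comparison with the half-space $\{Z>r\}$.}
Fix a constant $A\ge M\lambda/\rho$ and set $\delta=\min\{\delta_G,1/(4mA)\}$. For small $b$ we have $\|\C w\|\le m\rho\le\delta$. Put
\[
v=\sigma\xi-\C w=\sigma(Z-r)\psi+\sigma\eta .
\]
By \eqref{eq:kkt}, $\ip{\G'[\C w]}{v}=(\sigma\rho Z-\rho^2)/\lambda$. So if $\|\sigma\xi\|\le\delta$, then $\|v\|\le2\delta$ and \eqref{eq:taylor} gives
\[
\Bigl|\bigl(\G(\sigma\xi)-b\bigr)-\frac{\rho}{\lambda}\,\sigma(Z-r)\Bigr|\le M\|v\|^2 .
\]
Suppose in addition that exactly one of $\G(\sigma\xi)-b$ and $Z-r$ is positive. Then the two terms on the left cannot cancel, so $\sigma|Z-r|\le A\|v\|^2$. Consequently
\[
\|v\|\le m\sigma|Z-r|+\sigma\|\eta\|\le mA\|v\|^2+\sigma\|\eta\|\le\tfrac12\|v\|+\sigma\|\eta\|.
\]
Thus $\|v\|\le2\sigma\|\eta\|$, and therefore $|Z-r|\le4A\sigma\|\eta\|^2$. We have shown that
\begin{equation}\label{eq:slab}
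\bigl|\PP\{\G(\sigma\xi)>b\}-\bar\Phi(r)\bigr|
\le\PP\{|Z-r|\le4A\sigma\|\eta\|^2\}+\PP\{\|\sigma\xi\|>\delta\}.
\end{equation}

\medskip\noindent\emph{Step 2: the two error terms.}
Since $\varphi(r+y)\le\varphi(r)e^{r|y|}$, we have $\PP\{|Z-r|\le t\}\le2t\,e^{rt}\varphi(r)$ for $t\ge0$. Condition on $\eta$ and recall that $r\sigma=\rho$. The first term in \eqref{eq:slab} is then at most
\[
8A\,\sigma\varphi(r)\;\E\bigl[\|\eta\|^2e^{4A\rho\|\eta\|^2}\bigr].
\]
By \eqref{eq:fernique}, this expectation is bounded by a constant once $b$ is so small that $4A\rho c_0^2\le\theta/2$.

For the second term, take $b$ so small that $\rho^2\le\theta\delta^2$. Markov's inequality gives
\[
\PP\{\|\sigma\xi\|>\delta\}\le e^{-\theta\delta^2/\sigma^2}\,\E e^{\theta\|\xi\|^2}
\le e^{-r^2/2}\,e^{-\theta\delta^2/(2\sigma^2)}\,\E e^{\theta\|\xi\|^2}.
\]
This is also $O(\sigma\varphi(r))$, because $\sigma^{-1}e^{-\theta\delta^2/(2\sigma^2)}$ is bounded on $(0,\infty)$. Part (ii) follows.

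\medskip\noindent\emph{Step 3: proof of (i).}
Let $b=\kappa\sigma^\alpha$. By Proposition~\ref{prop:min}, $w/\sigma$ is the unique minimizer of $\K$ on $\{v\in\X:\G(\sigma\C v)=b\}$. Its norm is $O(\sigma^{\alpha-1})$, so it lies in $\mathcal B$ for small $\sigma$. Hence $K^*_\sigma=r^2$. By \eqref{eq:rho},
\[
r=\kappa\K(g)^{-1/2}\sigma^{\alpha-1}(1+O(\sigma^\alpha))\to\infty .
\]
Part (ii) and the expansion $\bar\Phi(r)=r^{-1}\varphi(r)(1+O(r^{-2}))$ now give
\[
\PP\{\G(\sigma\xi)>b\}=\frac{e^{-K^*_\sigma/2}}{\sqrt{2\pi}\,r}\bigl(1+O(r^{-2}+\sigma r)\bigr).
\]
Substituting the expression for $r$ proves (i). \qed

\subsection{Proof of Theorem~\ref{thm:pde}}

Let $Y=\{u\in C^{2,\beta}(\bar U):u|_{\partial U}=0\}$ and $\mathcal L_vu=-\nabla\cdot(a_v\nabla u)$. By Schauder theory, $\mathcal L_0:Y\to C^{0,\beta}(\bar U)$ is a bijection \cite[Theorem~6.14]{GT}, so it has a bounded inverse. Since $\X=C^{1,\beta}(\bar U)$ is a Banach algebra, $v\mapsto\mathcal L_v$ is smooth in operator norm. Hence so is $v\mapsto\mathcal L_v^{-1}$ near $0$. It follows that $u_v=\mathcal L_v^{-1}f$ and $p_v=\mathcal L_v^{-1}\HH'[u_v]$ are Lipschitz maps from a small ball of $\X$ into $Y$, and that the first is smooth.

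The derivative $\dot u$ of $u_v$ in a direction $z\in\X$ satisfies $\mathcal L_v\dot u=-\nabla\cdot(a_vz\nabla u_v)$. The functional $\HH$ is Fr\'echet differentiable near $u_0$, since its directional derivative is continuous. The chain rule and integration by parts give
\[
\frac{d}{dt}\G(v+tz)\Big|_{t=0}=\ip{\mathcal L_vp_v}{\dot u}=\ip{p_v}{\mathcal L_v\dot u}=\ip{a_v\nabla p_v\cdot\nabla u_v}{z}.
\]
So $\G'[v]=a_v\nabla p_v\cdot\nabla u_v$. This is a finite sum of products of bounded Lipschitz maps into the algebra $\X$, and is therefore Lipschitz. \qed

\subsection{Proof of Proposition~\ref{prop:min}}

\noindent\emph{Existence.}
On a small closed ball $D$ about $0$ in $\X$, the map $F(w)=\G'[\C w]$ is bounded by some $L$ and is $L$-Lipschitz. For small $\lambda\ge0$, the map $\lambda F$ is therefore a $\frac12$-contraction of $D$ into itself. Let $w_\lambda$ be its fixed point. Then $w_0=0$ and
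\[
\|w_\lambda-w_\mu\|\le L|\lambda-\mu|+\tfrac12\|w_\lambda-w_\mu\|,
\]
so $w_\lambda$ is Lipschitz in $\lambda$. Hence $w_\lambda=\lambda F(w_\lambda)=\lambda g+O(\lambda^2)$ in $\X$. By \eqref{eq:taylor}, $\G(\C w_\lambda)$ is continuous in $\lambda$ and
\[
\G(\C w_\lambda)=\lambda\K(g)+O(\lambda^2),
\]
where $\K(g)>0$ by A2 and A3. For small $b$, the intermediate value theorem gives $\lambda\in(0,2b/\K(g))$ with $\G(\C w_\lambda)=b$. This $\lambda$ and $w=w_\lambda$ satisfy \eqref{eq:kkt} and \eqref{eq:size}.

\medskip\noindent\emph{Minimality and uniqueness.}
Suppose that $\G(\C v)=b$ and $\K(v)\le\K(w)$, and put $u=v-w$. Since $\K(w)=O(b^2)$, \eqref{eq:cs} shows that $\|\C v\|,\|\C w\|\le\delta_G$ for small $b$. The functional $\G$ takes the same value at $\C v$ and $\C w$, so \eqref{eq:kkt}, \eqref{eq:taylor} and \eqref{eq:cs} give
\[
|\ip{w}{\C u}|=\lambda\,|\ip{\G'[\C w]}{\C u}|\le\lambda Mm^2\K(u).
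\]
Therefore
\[
0\ge\K(v)-\K(w)=\K(u)+2\ip{w}{\C u}\ge(1-2\lambda Mm^2)\K(u).
\]
For small $b$ we have $2\lambda Mm^2<1$. Hence $\K(u)=0$, and $v=w$ by A3. \qed

\appendix
\section{Proof of the supporting lemma}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The theorem of \cite{Fernique} and \cite{LS} states that if $(X_n)$ is a centered, jointly Gaussian sequence and $S=\sup_n|X_n|<\infty$ almost surely, then $\E e^{tS^2}<\infty$ for some $t>0$. Apply it to the derivatives and H\"older quotients of $\xi$ that appear in $\|\xi\|$, evaluated on a countable dense subset of $U$. These are jointly Gaussian, being almost sure limits of linear combinations of values of $\xi$. Since $S\le\|\xi\|\le(k+2)S$, we obtain \eqref{eq:fernique}. In particular, $m=(\E\|\xi\|^2)^{1/2}$ is finite.

For $w\in\X$, the variable $W=\ip{w}{\xi}$ is likewise jointly Gaussian with $\xi$. Fubini's theorem gives $\E W^2=\K(w)$ and $\C w(x)=\E[W\xi(x)]$. Since $|W|\,\|\xi\|$ is integrable, dominated convergence shows that $D^\gamma\C w=\E[WD^\gamma\xi]$ exists and is continuous for $|\gamma|\le k$. Moving each supremum in the norm inside the expectation gives
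\[
\|\C w\|\le\E\bigl[|W|\,\|\xi\|\bigr]\le m\,\K(w)^{1/2},
\]
which is \eqref{eq:cs}. Also $\K(w)^{1/2}=(\E W^2)^{1/2}\le m|U|\,\|w\|$, so $\C$ is bounded on $\X$.

Finally, by A1 the function $t\mapsto\G(u+t(v-u))$ is continuously differentiable on $[0,1]$. Its derivative differs from $\ip{\G'[u]}{v-u}$ by at most $t\kappa_G|U|\,\|v-u\|^2$. Integrating over $t$ gives \eqref{eq:taylor} with $M=\kappa_G|U|/2$.
\end{proof}

\end{document}
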